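\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\M}{\mathrm M}
\newcommand{\N}{\mathrm N}
\newcommand{\AGr}{\mathrm{AGr}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\conv}{conv}

\title{A Hadwiger theorem for mean section operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

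\begin{document}

\begin{abstract}
We classify the continuous, translation invariant, and rotation equivariant Minkowski valuations that map a disk of codimension one to a set without interior. Apart from a volume term, they are the multiples of the projection body operator and the nonnegative combinations of the mean section operators of Goodey and Weil and their reflections. No homogeneity, parity, or monotonicity is assumed. In infinite dimensional Hilbert space, this gives a complete classification of such valuations with compact values.

We also determine all continuous, translation invariant valuations that vanish on the hyperplanes containing a fixed line, answering a question of Brauner, Hofst\"atter, and Ortega-Moreno. Finally, we find all convex $C^2$ profiles that generate Minkowski valuations of intermediate degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$, and let $\K(\R^n)$ be the space of nonempty compact convex subsets of $\R^n$. A map $\Phi:\K(\R^n)\to\K(\R^n)$ is a \emph{Minkowski valuation} if
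\[
\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L
\]
for all $K,L$ with convex union. We write $\MVal(\R^n)$ for the cone of continuous, translation invariant Minkowski valuations that commute with $\SO(n)$. The space of real valued, continuous, translation invariant valuations is $\Val(\R^n)$. In both cases, a subscript $i$ indicates homogeneity of degree $i$. By McMullen~\cite{McM77}, $\Val(\R^n)$ is the direct sum of the spaces $\Val_i(\R^n)$, $0\leq i\leq n$. The model for all classification results in this area is the following.

\begin{thm}[\cite{Had}]\label{thm:Had}
The $\SO(n)$ invariant elements of $\Val(\R^n)$ are the linear combinations of the intrinsic volumes $V_0,\dots,V_n$. Moreover, $\Val_n(\R^n)$ is spanned by $V_n$.
\end{thm}

For Minkowski valuations, lists of this kind are known under strong hypotheses. Ludwig~\cite{Lud} showed that compatibility with $\mathrm{SL}(n)$ leaves only the multiples of the difference body and of the projection body operator $\Pi$. Schneider and Schuster~\cite{SS} showed that an element of $\MVal(\R^n)$ mapping polytopes to polytopes is, up to translations, a combination of $\Pi K$, $K$, and $-K$. Neither list contains an operator of degree $2\leq i\leq n-2$.

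The cone $\MVal(\R^n)$ itself is infinite dimensional. Its homogeneous elements are convolutions of area measures with zonal kernels \cite{Kid,SW,Dor}, and the difficulty is to decide which kernels produce convex bodies. Recently, Brauner and Ortega-Moreno~\cite{BO} settled this in degree $n-1$ and for weakly monotone valuations.

Besides the projection body operators $\Pi_i$, given by $h_{\Pi_iK}(u)=V_i(K|u^\perp)$, the main examples of intermediate degree are the \emph{mean section operators} of Goodey and Weil~\cite{GW92,GW14}. As in \cite{BOS}, we use their centered form
\begin{equation}\label{eq:M}
h_{\M_jK}(u)=\int_{\AGr_j(\R^n)}h_{(K\cap E)-s(K\cap E)}(u)\,dE,\qquad 2\leq j\leq n.
\end{equation}
Here $h$ is the support function, $s$ is the Steiner point, $dE$ is the invariant measure on affine $j$-flats, and empty sections contribute zero. We have $\M_j\in\MVal_{n+1-j}(\R^n)$ and $\M_nK=K-s(K)$. It is clear from \eqref{eq:M} that $\M_jK\subseteq\lin(K-K)$.

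Our main result shows that this last property characterizes the cone generated by the mean section operators and their reflections. In fact, one test body suffices. Let $\BB$ be the unit ball and $\DD=\BB\cap e_n^\perp$.

\begin{thmintro}\label{thm:A}
Let $\Phi\in\MVal(\R^n)$. Then $\Phi\DD$ has empty interior if and only if there are nonnegative constants such that either
\begin{equation}\label{eq:A1}
\Phi K=\sum_{j=2}^n\bigl(a_j\M_jK+b_j\M_j(-K)\bigr)+cV_n(K)\BB,\qquad K\in\K(\R^n),
\end{equation}
or
\begin{equation}\label{eq:A2}
\Phi K=a\,\Pi K+cV_n(K)\BB,\qquad K\in\K(\R^n).
\end{equation}
The first representation holds precisely when $\Phi\DD\subseteq e_n^\perp$. In each representation, the constants are unique.
\end{thmintro}

In particular, these are all the elements of $\MVal(\R^n)$ that never increase dimension. Each of them is a sum of homogeneous Minkowski valuations, a property that fails in $\MVal(\R^n)$ in general~\cite{Dor}. For homogeneous valuations, a weaker hypothesis also captures the projection bodies of all orders.

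\begin{thmintro}\label{thm:B}
Let $1\leq i\leq n-1$, $j=n+1-i$, and $\Phi\in\MVal_i(\R^n)$. Then $\Phi$ maps some $i$-dimensional body to a set with empty interior if and only if there are $a,b\geq0$ such that either $\Phi=a\Pi_i$ or $\Phi K=a\M_jK+b\M_j(-K)$ for all $K$.
\end{thmintro}

The closest earlier result is in degree one, where Schneider~\cite{Sch74} characterized the combinations of $K-s(K)$ and $s(K)-K$ as the maps having a segment among their values.

\subsection*{The Klain approach}

We say that a valuation vanishes on a subspace if it is zero on every convex body in that subspace. Our proofs follow the strategy of Klain, which rests on the next theorem.

\begin{thm}[\cite{Kla,Sch96}]\label{thm:KS}
Let $0\leq i\leq n-1$ and $\varphi\in\Val_i(\R^n)$. Then $\varphi$ vanishes on all $i$-dimensional subspaces if and only if it is odd. If it vanishes on all $(i+1)$-dimensional subspaces, then $\varphi=0$.
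\end{thm}

Brauner, Hofst\"atter, and Ortega-Moreno~\cite{BHO} proved that subspaces containing $e_n$ suffice in the last statement when $\varphi$ is \emph{zonal}, that is, invariant under the stabilizer $\SO(n-1)$ of $e_n$. They observed that odd valuations of the projection $K|e_n^\perp$ are an obstruction in general, and asked for a description of all valuations vanishing on the hyperplanes that contain $e_n$. We show that there is no other obstruction.

\begin{thmintro}\label{thm:C}
Let $1\leq i\leq n-1$. A valuation $\varphi\in\Val_i(\R^n)$ vanishes on all $(i+1)$-dimensional subspaces containing $e_n$ if and only if there is an odd $\psi\in\Val_i(e_n^\perp)$ such that $\varphi(K)=\psi(K|e_n^\perp)$ for all $K$.
\end{thmintro}

This answers their question as follows. We write $S_i(K,\cdot)$ for the area measures, with a superscript when they are taken in a subspace.

\begin{corintro}\label{cor:D}
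A valuation $\varphi\in\Val(\R^n)$ vanishes on all hyperplanes containing $e_n$ if and only if
\[
\varphi(K)=cV_n(K)+\int_{\S^{n-1}}f\,dS_{n-1}(K,\cdot)
+\int_{\S^{n-1}\cap e_n^\perp}g\,dS_{n-2}^{e_n^\perp}(K|e_n^\perp,\cdot),
\]
where $c\in\R$, and $f$ and $g$ are continuous functions that are both odd on the equator $\S^{n-1}\cap e_n^\perp$.
\end{corintro}

\subsection*{Reducing to the plane}

The second ingredient is a way to exploit convexity of the values. We evaluate a Minkowski valuation on long, thin cylinders over a planar body and project the result to the plane. This assigns to each homogeneous component of degree $1\leq i\leq n-1$ a planar map of degree one, which we call its \emph{trace}. By Theorem~\ref{thm:C}, the trace determines the component. Under the hypothesis of Theorem~\ref{thm:A}, every trace has convex values, even though this is not known in advance for the components. Finally, the trace of every mean section operator turns out to be a multiple of $P\mapsto P-s(P)$.

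\subsection*{Applications}

In infinite dimensions, the hypothesis of Theorem~\ref{thm:A} holds automatically. We will see that a suitable positive multiple $\N_i$ of $\M_{n+1-i}$ does not depend on the ambient dimension, just like $V_i$.

\begin{corintro}\label{cor:E}
Let $\mathcal H$ be an infinite dimensional real Hilbert space, and let $\Phi$ map its finite dimensional convex bodies to its nonempty compact convex subsets. Then $\Phi$ is a translation invariant, $\mathrm O(\mathcal H)$ equivariant Minkowski valuation, continuous on every finite dimensional subspace, if and only if there are $a_i,b_i\geq0$, $i\geq1$, such that
\[
\Phi K=\sum_{i=1}^{\dim K}\bigl(a_i\N_iK+b_i\N_i(-K)\bigr)\qquad\text{for all }K.
\]
\end{corintro}

In finite dimensions, we do not obtain a description of the whole cone $\MVal_i(\R^n)$ for $1\leq i\leq n-2$. We do settle the case of convex $C^2$ profiles in the intermediate degrees. For $\alpha>0$ and $p\in C[-1,1]$, let
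\[
T_\alpha p(r)=(1-r^2)^{\alpha/2}p(r)+\alpha r\int_0^rp(t)(1-t^2)^{\alpha/2-1}\,dt
\]
be the transform introduced in \cite{BHO}, and put $\mathcal A_1f(t)=f(t)-tf'(t)$.

\begin{thmintro}\label{thm:F}
Let $2\leq i\leq n-2$, and let $f\in C^2[-1,1]$ be convex. Then
\begin{equation}\label{eq:conv}
u\mapsto\int_{\S^{n-1}}f(\langle u,v\rangle)\,dS_i(K,v)
\end{equation}
is a support function for every $K\in\K(\R^n)$ if and only if there is $c\in\R$ such that
\begin{equation}\label{eq:crit}
T_{n-i-1}(\mathcal A_1f)(r)\geq cr,\qquad r\in[-1,1].
\end{equation}
\end{thmintro}

For example, it was shown in \cite{BO} that $1+at^2$ generates a Minkowski valuation that is not weakly monotone when $a>1$ is close to $1$. Theorem~\ref{thm:F} shows that, for $a\geq0$, this profile generates a Minkowski valuation exactly when $a\leq n-i$.

\subsection*{Organization of the article}

Section~\ref{sec:KS} contains the proofs of Theorem~\ref{thm:C} and Corollary~\ref{cor:D}. The trace is studied in Section~\ref{sec:trace}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:Had}, and the applications in Section~\ref{sec:app}. For standard facts about convex bodies we refer to \cite{Sch14}.

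\section{The Klain--Schneider theorem without rotation invariance}\label{sec:KS}

In this section we prove Theorem~\ref{thm:C}. Functions on $\S^{n-1}$ are identified with their $1$-homogeneous extensions. We use McMullen's polarization, together with Alesker's theorem that the Goodey--Weil distribution is supported on the diagonal.

\begin{thm}[\cite{McM77,GW84,Ale}]\label{thm:GW}
Let $i\geq1$ and $\varphi\in\Val_i(\R^n)$. There is a continuous symmetric map $\bar\varphi:\K(\R^n)^i\to\R$, Minkowski linear in each argument, with $\bar\varphi(K,\dots,K)=\varphi(K)$. It extends to a multilinear form on the space of differences of support functions, which contains $C^\infty(\S^{n-1})$. If the supports of $f_1,\dots,f_i\in C^\infty(\S^{n-1})$ have no common point, then $\bar\varphi(f_1,\dots,f_i)=0$.
\end{thm}

Both steps below have counterparts for valuations on convex functions. Knoerr~\cite{Kno} showed that these are determined by restrictions to subspaces, and Hofst\"atter and Knoerr~\cite{HK} treated those supported in an affine subspace.

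\subsection{Plane waves}

Call a convex body \emph{vertical} if it lies in a two-dimensional subspace containing $e_n$. Let $\mathcal Z$ be the closure of the set of finite Minkowski sums of vertical bodies. The next lemma is a form of the classical plane wave decomposition.

\begin{lem}\label{lem:waves}
If $f\in C^\infty(\S^{n-1})$ vanishes near the equator, then $f=h_A-h_B$ for some $A,B\in\mathcal Z$.
\end{lem}

\begin{proof}
Treating the two hemispheres separately, we may assume that $f$ is supported in the open upper one. Write points of $\R^n$ as $(x,z)\in\R^{n-1}\times\R$. The function $F(x)=f(x,1)$ is smooth and compactly supported. Fourier inversion in polar coordinates gives
\[
F(x)=\int_{\S^{n-2}}G_\theta(\langle\theta,x\rangle)\,d\theta,
\qquad
G_\theta(t)=c_n\int_\R\widehat F(r\theta)|r|^{n-2}e^{\mathrm irt}\,dr,
\]
where $c_n>0$ and $G_\theta$ is real valued.

Since $n\geq3$, the function $r\mapsto|r|^n\widehat F(r\theta)$ and its first three weak derivatives are integrable, uniformly in $\theta$. Hence
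\begin{equation}\label{eq:decay}
|G_\theta''(t)|\leq C(1+|t|)^{-3}.
\end{equation}
Both $G_\theta$ and $G_\theta'$ tend to zero at $\pm\infty$. Therefore
\[
\int_\R G_\theta''(t)\,dt=0
\qquad\text{and}\qquad
G_\theta(r)=\int_\R(r-t)_+G_\theta''(t)\,dt.
\]
Put $k_{\theta,t}(x,z)=(\langle\theta,x\rangle-tz_+)_+$. Using the first identity for $z\leq0$ and the second for $z>0$, we obtain
\begin{equation}\label{eq:waves}
f=\int_{\S^{n-2}}\int_\R k_{\theta,t}\,G_\theta''(t)\,dt\,d\theta
\qquad\text{on }\R^n.
\end{equation}
Moreover,
\[
k_{\theta,t}(x,z)=
\begin{cases}
\max\{0,\langle\theta,x\rangle,\langle\theta,x\rangle-tz\},&t\leq0,\\
\max\{0,\langle\theta,x\rangle,tz\}-\max\{0,tz\},&t>0.
\end{cases}
\]
Each maximum is the support function of a vertical body contained in $(1+|t|)\BB$. Split $G_\theta''$ into its positive and negative parts. Then \eqref{eq:waves} expresses $f$ as a difference of two integrals of such support functions against positive measures. By \eqref{eq:decay}, both converge in $C(\S^{n-1})$, so they are support functions of bodies in $\mathcal Z$.
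\end{proof}

\subsection{Passing to the equator}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
An $(i+1)$-dimensional subspace containing $e_n$ projects onto an $i$-dimensional subspace of $e_n^\perp$. There, an odd $i$-homogeneous valuation vanishes. This proves sufficiency.

Conversely, suppose that $\varphi$ vanishes on the subspaces in question. Any $i$ vertical bodies lie in one of them, so $\bar\varphi$ vanishes on $i$-tuples of vertical bodies. By multilinearity and continuity, it vanishes on $\mathcal Z^i$.

Let $f_1,\dots,f_i$ be smooth, and suppose that $f_1$ vanishes near the equator. Choose a smooth function $\chi$ that vanishes near the equator and equals one near the support of $f_1$. By Theorem~\ref{thm:GW} and Lemma~\ref{lem:waves},
\begin{equation}\label{eq:cut}
\bar\varphi(f_1,f_2,\dots,f_i)=\bar\varphi(f_1,\chi f_2,\dots,\chi f_i)=0.
\end{equation}
We deduce that
\begin{equation}\label{eq:local}
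\varphi(K)=\varphi(L)\quad\text{whenever }h_K=h_L\text{ near the equator}.
\end{equation}
Indeed, for smooth support functions, $\varphi(K)-\varphi(L)$ is a telescoping sum of terms \eqref{eq:cut} with $f_1=h_K-h_L$. In general, we convolve both support functions with the same smooth probability density on $\SO(n)$, supported close to the identity, and pass to the limit.

Now let $K$ be arbitrary and $K_0=K|e_n^\perp$. The functions $h_K$ and $h_{K_0}$ agree on the equator. For $\varepsilon>0$, the body $\conv((K+\varepsilon\BB)\cup K_0)$ has support function $\max\{h_K+\varepsilon,h_{K_0}\}$, which equals $h_K+\varepsilon$ near the equator. Applying \eqref{eq:local} and letting $\varepsilon\to0$ yields
\[
\varphi(\conv(K\cup K_0))=\varphi(K).
\]
Interchanging $K$ and $K_0$ shows that the left side also equals $\varphi(K_0)$. Thus $\varphi(K)=\psi(K_0)$, where $\psi$ is the restriction of $\varphi$ to $e_n^\perp$. Finally, $\varphi$ vanishes on every $i$-dimensional subspace, so $\varphi$ and $\psi$ are odd by Theorem~\ref{thm:KS}.
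\end{proof}

Next, recall McMullen's description of valuations of codegree one.

\begin{thm}[\cite{McM80}]\label{thm:McM}
For $m\geq2$, every $\varphi\in\Val_{m-1}(\R^m)$ has the form $\varphi(K)=\int f\,dS_{m-1}(K,\cdot)$ with $f\in C(\S^{m-1})$. The function $f$ is unique up to a linear function.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
For a unit vector $v$ and $K\subseteq v^\perp$, we have
\begin{equation}\label{eq:flat}
\int_{\S^{n-1}}f\,dS_{n-1}(K,\cdot)=V_{n-1}(K)\bigl(f(v)+f(-v)\bigr).
\end{equation}
This identity and its analogue in $e_n^\perp$ prove sufficiency.

Conversely, if $\varphi$ vanishes on the hyperplanes containing $e_n$, then so do its homogeneous components $\varphi_i$. Every subspace of dimension at most $n-2$ lies in such a hyperplane, so $\varphi_i=0$ for $i\leq n-3$ by Theorem~\ref{thm:KS}. The component $\varphi_{n-2}$ has the stated form by Theorem~\ref{thm:C} and by Theorem~\ref{thm:McM}, applied in $e_n^\perp$. For $\varphi_{n-1}$ we use Theorem~\ref{thm:McM} and \eqref{eq:flat}, and for $\varphi_n$ we use Theorem~\ref{thm:Had}.
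\end{proof}

We also recover the uniqueness theorem for zonal valuations.

\begin{cor}[\cite{BHO}]\label{cor:zonal}
Let $1\leq i\leq n-1$. If a zonal $\varphi\in\Val_i(\R^n)$ vanishes on one $(i+1)$-dimensional subspace containing $e_n$, then $\varphi=0$.
\end{cor}

\begin{proof}
The group $\SO(n-1)$ is transitive on these subspaces, so Theorem~\ref{thm:C} applies. The valuation $\psi$ is odd and rotation invariant, hence zero by Hadwiger's theorem in $e_n^\perp$.
\end{proof}

\section{Reducing to the plane}\label{sec:trace}

For a zonal valuation $\varphi$ and $u\in\S^{n-1}$, put $\varphi(K,u)=\varphi(\vartheta^{-1}K)$, where $\vartheta\in\SO(n)$ is any rotation with $\vartheta e_n=u$. If $\Phi\in\MVal(\R^n)$, then $K\mapsto h_{\Phi K}(e_n)$ is zonal. We call its homogeneous components $\varphi_0,\dots,\varphi_n$ the \emph{components of $\Phi$}. They are zonal, and
\[
h_{\Phi K}(u)=\sum_{i=0}^n\varphi_i(K,u).
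\]

\subsection{Evaluation on cylinders}

Let $E_0=\lin\{e_{n-1},e_n\}$, with unit circle $\S^1$. For $P\in\K(E_0)$, the symbol $S_1(P,\cdot)$ will denote the area measure taken in $E_0$. For $1\leq i\leq n-1$, put
\[
F_i=\lin\{e_1,\dots,e_{i-1}\},\qquad W_i=E_0\oplus F_i,
\]
and let $Q_i$ be the unit cube in $F_i$. In particular, $Q_1=\{o\}$.

\begin{defi}
Let $\varphi\in\Val_i(\R^n)$ be zonal. For $P\in\K(E_0)$ and $u\in\S^1$, the \emph{trace} $\tau\varphi(P,u)$ is the coefficient of $\mu\lambda^{i-1}$ in the polynomial $\varphi(\mu P+\lambda Q_i,u)$, where $\mu,\lambda\geq0$.
\end{defi}

\begin{lem}\label{lem:trace}
Let $1\leq i\leq n-1$, and let $\varphi\in\Val_i(\R^n)$ be zonal. There is $k\in C[-1,1]$ such that
\begin{equation}\label{eq:trace}
\tau\varphi(P,u)=\int_{\S^1}k(\langle u,v\rangle)\,dS_1(P,v).
\end{equation}
The function $\tau\varphi(P,\cdot)$ is orthogonal to the linear functions on $\S^1$. If $\tau\varphi=0$, then $\varphi=0$.
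\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:McM} in $W_i$, and average the kernel over the elements of $\SO(n-1)$ that preserve $W_i$. These act transitively on each level set of $\langle e_n,\cdot\rangle$ in the unit sphere of $W_i$. Rotating within $W_i$, we obtain $k\in C[-1,1]$ with
\begin{equation}\label{eq:kernel}
\varphi(K,u)=\int_{\S^{n-1}\cap W_i}k(\langle u,v\rangle)\,dS_i^{W_i}(K,v)
\end{equation}
for all $K\in\K(W_i)$ and all unit vectors $u\in W_i$.

The boundary of the cylinder $\mu P+\lambda Q_i$ in $W_i$ consists of a lateral part and of the ends. The lateral part contributes $\mu\lambda^{i-1}S_1(P,\cdot)$ to the surface area measure. The ends, which are absent for $i=1$, contribute $\mu^2\lambda^{i-2}$ times a fixed measure. This proves \eqref{eq:trace}.

The right side of \eqref{eq:trace} is a convolution on the circle, and the first Fourier coefficients of $S_1(P,\cdot)$ vanish. This gives the orthogonality. If $\tau\varphi=0$, then $k(t)=ct$ by the uniqueness in Theorem~\ref{thm:McM}. Hence $\varphi$ vanishes on $W_i$, and Corollary~\ref{cor:zonal} applies.
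\end{proof}

As a first consequence, we obtain a well-known fact.

\begin{cor}\label{cor:Steiner}
If $\Phi\in\MVal(\R^n)$, then $s(\Phi K)=o$ for all $K$. In particular, $o\in\Phi K$.
\end{cor}

\begin{proof}
Let $\psi_i$ be the homogeneous components of the zonal valuation $\langle s(\Phi K),e_n\rangle$. Each $\psi_i(K,\cdot)$ is linear. For $1\leq i\leq n-1$, the trace of $\psi_i$ is linear in $u$ and orthogonal to linear functions, so $\psi_i=0$. For $i\in\{0,n\}$, the function $\psi_i(K,\cdot)$ is both linear and constant on the sphere, hence zero.
\end{proof}

The next lemma is what allows us to dispense with homogeneity.

\begin{lem}\label{lem:convex}
Let $\Phi\in\MVal(\R^n)$ and $1\leq i\leq n-1$. Suppose that $\varphi_{i-1}(Q_i,u)=0$ for all $u\in\S^1$. Then
\begin{equation}\label{eq:limit}
\tau\varphi_i(P,u)=\lim_{\mu\to0^+}\lim_{\lambda\to\infty}
\frac{h_{\Phi(\mu P+\lambda Q_i)}(u)}{\mu\lambda^{i-1}}.
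\end{equation}
In particular, $\tau\varphi_i(P,\cdot)$ is the support function of a body in $E_0$.
\end{lem}

\begin{proof}
The numerator is a polynomial in $\mu$ and $\lambda$. For fixed $\mu$, the map $L\mapsto h_{\Phi(\mu P+L)}(u)$ belongs to $\Val(F_i)$, so the degree in $\lambda$ is at most $\dim F_i=i-1$. The coefficient of $\lambda^{i-1}$ is
\[
\varphi_{i-1}(Q_i,u)+\mu\,\tau\varphi_i(P,u)+O(\mu^2).
\]
This proves \eqref{eq:limit}. Pointwise limits of sublinear functions are sublinear.
\end{proof}

\subsection{The planar case}

The following lemma can also be deduced from Schneider's description of planar endomorphisms~\cite{Sch74b}. We give a direct proof. Let $J$ be the rotation of $E_0$ by a right angle, and let $I=[o,e_{n-1}]$.

\begin{lem}\label{lem:planar}
Let $k\in C[-1,1]$. Suppose that the right side of \eqref{eq:trace} is the support function of a body $TP$ for every $P\in\K(E_0)$.
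\begin{enumerate}
\item[(i)] If $h_{TI}(e_n)=0$, then $TP=a(P-s(P))+b(s(P)-P)$ with constants $a,b\geq0$.
\item[(ii)] If $h_{TI}(e_{n-1})=0$, then $TP=aJ(P-P)$ with a constant $a\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\S^1$ with $\R/2\pi\mathbb Z$, with $e_n$ at angle zero. Put $\kappa(\theta)=k(\cos\theta)$, and let $\sigma$ be the distribution $\kappa+\kappa''$. Then
\[
S_1(TP,\cdot)=\sigma*S_1(P,\cdot).
\]
We have $S_1(I,\cdot)=\delta_0+\delta_\pi$, so $TI$ is origin-symmetric. By hypothesis, it is therefore a possibly degenerate segment, parallel to $I$ in case (i) and orthogonal to $I$ in case (ii). Set $\omega=0$ and $\omega=\pi/2$, respectively. It follows that
\[
\sigma=\gamma(\delta_\omega+\delta_{\omega+\pi})+\rho,
\]
where $\gamma\geq0$ and $\rho$ changes sign under the shift by $\pi$.

Let $\Delta$ be a triangle with area measure
\[
m=\delta_1+\delta_{-1}+2\cos(1)\,\delta_\pi,
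\]
and write $m_\theta=\delta_\theta*m$. Since the area measures of $T\Delta$ and $T(-\Delta)$ are nonnegative,
\begin{equation}\label{eq:dom}
\gamma(m_\omega+m_{\omega+\pi})\pm\rho*m\geq0.
\end{equation}
Hence $\rho*m$ is a signed measure concentrated on six distinct points, namely the three atoms of $m_\omega$ and their antipodes. It changes sign under the shift by $\pi$, and its first Fourier coefficients vanish because those of $m$ do. Up to a factor, there is only one linear relation among the three normals of a triangle. Thus
\[
\rho*m=c\,(m_\omega-m_{\omega+\pi})
\]
for some $c\in\R$, and \eqref{eq:dom} gives $|c|\leq\gamma$.

For odd $q$ with $|q|\geq3$, we have $\widehat m(q)=2(\cos q-\cos1)\neq0$, since $\pi$ is irrational. The Fourier coefficients of $\rho$ of even order vanish. Consequently, with $a=\gamma+c$ and $b=\gamma-c$, the distributions $\sigma$ and $a\delta_\omega+b\delta_{\omega+\pi}$ have the same Fourier coefficients for all $q\neq\pm1$.

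So $TP$ is a translate of $aP+b(-P)$, rotated by the angle $\omega$. The translation is fixed by $s(TP)=o$, which holds because $h_{TP}$ is orthogonal to linear functions. This proves (i). In case (ii), the evenness of $\kappa$ gives $\widehat\sigma(3)=\widehat\sigma(-3)$, and this forces $a=b$.
\end{proof}

\subsection{The trace of a mean section operator}

The trace of $\Phi\in\MVal_i(\R^n)$ will mean the trace of its only component $\varphi_i$.

\begin{lem}\label{lem:M}
For $1\leq i\leq n-1$, the trace of $\M_{n+1-i}$ is a positive multiple of $h_{P-s(P)}(u)$.
\end{lem}

\begin{proof}
The case $i=1$ is clear. Let $i\geq2$ and $\M=\M_{n+1-i}$. Lemma~\ref{lem:convex} applies by homogeneity, and $\M(\mu I+\lambda Q_i)\subseteq e_n^\perp$. So the trace has the form in Lemma~\ref{lem:planar}(i). Considering a triangle, we see that it suffices to show that the trace equals $c\,h_P$ up to a linear function, with $c>0$.

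By homogeneity, the trace is the limit of $\lambda^{1-i}h_{\M(P+\lambda Q_i)}(u)$ as $\lambda\to\infty$. We may assume that $o\in P$. Almost every flat of dimension $n+1-i$ meets $W_i$ in a two-dimensional flat, and the resulting measure on $\AGr_2(W_i)$ is a positive multiple of the invariant one. Almost every such flat is a graph
\[
E_{A,y}=\{x+Ax+y:x\in E_0\},
\]
where $A:E_0\to F_i$ is linear and $y\in F_i$. By translation invariance, the measure has the form $dy\,d\nu(A)$. The total mass $c$ of $\nu$ is the measure of the set of flats meeting $Q_i$, so $0<c<\infty$.

Put $C_{A,y,\lambda}=(P+\lambda Q_i)\cap E_{A,\lambda y}$. Then
\[
\lambda^{1-i}h_{\M(P+\lambda Q_i)}(u)
=\iint h_{C_{A,y,\lambda}-s(C_{A,y,\lambda})}(u)\,dy\,d\nu(A).
\]
For $u\in\S^1$, the integrand lies between zero and the diameter of $P$. For $\lambda\geq1$, it vanishes unless $y\in Q_i-AP$. This condition describes the flats meeting $P+Q_i$, which form a set of finite measure.

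Fix $A$ and $y$, and let $\lambda$ be large. If $y$ is in the relative interior of $Q_i$, then $C_{A,y,\lambda}$ is a translate of $P_A=\{x+Ax:x\in P\}$. If $y\notin Q_i$, then it is empty. By dominated convergence, the trace equals
\[
c\,h_P(u)-\int\langle s(P_A),u\rangle\,d\nu(A).
\]
The last term is linear in $u\in E_0$, as required.
\end{proof}

\begin{rem}
For $i=n-1$ we have $W_i=\R^n$. Then \eqref{eq:kernel} and Lemma~\ref{lem:M} show that the kernel of $\M_2$ is a multiple of the kernel that recovers $h_{P-s(P)}$ from $S_1(P,\cdot)$, that is, of Berg's function $g_2$. Up to normalization, this is the formula of \cite{GW92} that is taken as the starting point in \cite{BHO}.
\end{rem}

\section{Hadwiger type theorems for Minkowski valuations}\label{sec:Had}

We first pass from the disk to all lower dimensional bodies.

\begin{lem}\label{lem:dich}
Let $\Phi\in\MVal(\R^n)$. If $\Phi\DD$ has empty interior, then it is contained in $e_n^\perp$ or in $\R e_n$.
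\begin{enumerate}
\item[(i)] If $\Phi\DD\subseteq e_n^\perp$, then $\Phi K\subseteq\lin(K-K)$ for all $K$.
\item[(ii)] If $\Phi\DD\subseteq\R e_n$, then $\Phi K\subseteq\R v$ whenever $v\in\S^{n-1}$ and $K\subseteq v^\perp$. In particular, $\Phi K=\{o\}$ if $\dim K\leq n-2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary~\ref{cor:Steiner}, the affine hull of $\Phi\DD$ is a proper linear subspace. It is $\SO(n-1)$ invariant, which gives the first assertion.

Let $w\in\Val(e_n^\perp)$ be nonnegative and rotation invariant. By Hadwiger's theorem, $w=\sum_{l=0}^{n-1}c_lV_l$. Evaluation on large $l$-dimensional cubes shows that $c_l\geq0$. Hence $w(\DD)=0$ implies $w=0$.

In case (i), apply this to $w(K)=h_{\Phi K}(e_n)+h_{\Phi K}(-e_n)$. Since $o\in\Phi K$, we get $\Phi K\subseteq e_n^\perp$ for all $K\subseteq e_n^\perp$. By equivariance, the same holds for every linear hyperplane. Translation invariance then gives (i).

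In case (ii), argue in the same way with $w(K)=V_1(\Phi K|e_n^\perp)$. For the last assertion, note that a body of dimension at most $n-2$ has a translate lying in two different linear hyperplanes.
\end{proof}

We also need the trace of $\Pi_i$, where $\Pi_{n-1}=\Pi$. The projection of $\mu I+\lambda Q_i$ onto $e_{n-1}^\perp$ has dimension at most $i-1$. Hence Lemmas~\ref{lem:convex} and~\ref{lem:planar}(ii) show that
\begin{equation}\label{eq:Pi}
\text{the trace of $\Pi_i$ is a positive multiple of }h_{J(P-P)}(u).
\end{equation}
The multiple is nonzero by Lemma~\ref{lem:trace}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The operators \eqref{eq:A1} map $\DD$ into $e_n^\perp$, and the operators \eqref{eq:A2} map it into $\R e_n$.

Conversely, suppose that $\Phi\DD$ has empty interior. By Lemma~\ref{lem:dich}, $\Phi\{o\}=\{o\}$, so $\varphi_0=0$. By Theorem~\ref{thm:Had}, $\varphi_n(K,u)=cV_n(K)$. This is the limit of $\lambda^{-n}h_{\Phi(\lambda K)}(u)\geq0$ as $\lambda\to\infty$, so $c\geq0$. Now let $1\leq i\leq n-1$.

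Suppose first that $\Phi\DD\subseteq e_n^\perp$. Then $\Phi(\lambda Q_i)\subseteq F_i$ for all $\lambda\geq0$. Comparing coefficients gives $\varphi_{i-1}(Q_i,u)=0$ on $\S^1$, so Lemma~\ref{lem:convex} applies. Moreover, $\Phi(\mu I+\lambda Q_i)\subseteq e_n^\perp$, and \eqref{eq:limit} gives $\tau\varphi_i(I,e_n)=0$. Put $j=n+1-i$. By Lemmas~\ref{lem:planar}(i) and~\ref{lem:M}, there are unique $a_j,b_j\geq0$ such that $\varphi_i$ has the same trace as
\[
K\mapsto a_jh_{\M_jK}(e_n)+b_jh_{\M_j(-K)}(e_n).
\]
Here we used that $-Q_i$ is a translate of $Q_i$. By Lemma~\ref{lem:trace}, the two valuations coincide. Summing over $i$ yields \eqref{eq:A1}.

Suppose next that $\Phi\DD\subseteq\R e_n$. Since $\dim Q_i\leq n-2$, we have $\Phi(\lambda Q_i)=\{o\}$, and Lemma~\ref{lem:convex} applies again. Now $\Phi(\mu I+\lambda Q_i)\subseteq\R e_n$, so $\tau\varphi_i(I,e_{n-1})=0$. By Lemma~\ref{lem:planar}(ii),
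\[
\tau\varphi_i(P,\cdot)=\gamma_ih_{J(P-P)}\qquad\text{for some }\gamma_i\geq0.
\]
If $i\leq n-2$, then $\Phi(\mu I+\lambda Q_i)=\{o\}$. Hence $\gamma_i=0$ and $\varphi_i=0$. For $i=n-1$, statement \eqref{eq:Pi} and Lemma~\ref{lem:trace} show that $\varphi_{n-1}(K,\cdot)=a\,h_{\Pi K}$ for a unique $a\geq0$. This proves \eqref{eq:A2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $K$ lies in an $i$-dimensional subspace $E$, then $\M_j(\pm K)\subseteq E$ and $\Pi_iK\subseteq E^\perp$. This proves sufficiency.

For the converse, we may assume that the given body lies in $E=\R e_{n-1}\oplus F_i$. Since $\Val_i(E)$ is spanned by the volume, there is a body $L$ such that $\Phi K=V_i(K)L$ for all $K\in\K(E)$. It has empty interior, contains $o$, and is invariant under the stabilizer of $E$ in $\SO(n)$. The representations of this stabilizer on $E$ and $E^\perp$ are irreducible and, since $n\geq3$, inequivalent. Thus $L\subseteq E$ or $L\subseteq E^\perp$.

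Lemma~\ref{lem:convex} applies by homogeneity, and $\tau\varphi_i(I,\cdot)=h_L$ on $\S^1$. So case (i) of Lemma~\ref{lem:planar} occurs if $L\subseteq E$, and case (ii) occurs if $L\subseteq E^\perp$. The claim now follows from Lemma~\ref{lem:M}, statement \eqref{eq:Pi}, and Lemma~\ref{lem:trace}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Minkowski valuations in Hilbert space}

For $n\geq\max\{3,i+1\}$, let $\N_i$ be the multiple of $\M_{n+1-i}$ whose trace is $h_{P-s(P)}$. It commutes with $\mathrm O(n)$, so it is defined on every $n$-dimensional Euclidean space. Restricting $\N_i$ from $\R^{n+1}$ to an $n$-dimensional subspace containing $W_i$ gives an $i$-homogeneous Minkowski valuation on that subspace with the same trace. By Lemma~\ref{lem:trace}, this restriction is again $\N_i$. Hence $\N_iK$ is well defined for every finite dimensional convex body $K\subseteq\mathcal H$. It equals $\{o\}$ when $\dim K<i$.

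\begin{proof}[Proof of Corollary~\ref{cor:E}]
Every sum of the stated form has the required properties, since only finitely many terms contribute on a given finite dimensional subspace.

Conversely, let $K$ lie in a finite dimensional subspace $E$. Then $\Phi K$ is invariant under $\mathrm O(E^\perp)$. The orbit of a point outside $E$ under this group is not relatively compact. Since $\Phi K$ is compact, $\Phi K\subseteq E$.

So for every $n\geq3$, the restriction of $\Phi$ to an $n$-dimensional subspace has the form \eqref{eq:A1}. For $i\leq n-1$, the coefficients $a_i$ and $b_i$ of $\N_iK$ and $\N_i(-K)$ are determined by the trace of the $i$-homogeneous component. By equivariance, they depend neither on the subspace nor on $n$. Given $K$, choose $n>\dim K$. The volume term then vanishes, and the formula follows.
\end{proof}

\subsection{Convex profiles}

We use two results from \cite{BHO}. Write $S_i(K,\DD,\cdot)$ for the mixed area measure of $i$ copies of $K$ and $n-i-1$ copies of $\DD$. For $0<|r|\leq1$, let $C_r$ be the cone with base $\DD$ and apex $r^{-1}\sqrt{1-r^2}\,e_n$. The volume of $\DD$ is denoted by $\kappa_{n-1}$.

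\begin{thm}[\cite{BHO}]\label{thm:BHO}
Let $1\leq i\leq n-2$, $p\in C[-1,1]$, and $g=T_{n-i-1}p$. Then
\[
\int_{\S^{n-1}}p(v_n)\,dS_i(K,v)=\int_{\S^{n-1}}g(v_n)\,dS_i(K,\DD,v)
\]
for all $K\in\K(\R^n)$. For $K=C_r$, both sides equal $\kappa_{n-1}\bigl(g(-\operatorname{sgn}r)+g(r)/|r|\bigr)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
The $1$-homogeneous extension of \eqref{eq:conv} is of class $C^2$ away from the origin. Its second derivative at $e_n$ in the direction $e_1$ is
\[
\eta(K)=\int_{\S^{n-1}}\bigl(\mathcal A_1f(v_n)+f''(v_n)v_1^2\bigr)\,dS_i(K,v).
\]
The group $\SO(n)$ is transitive on orthonormal pairs. Hence \eqref{eq:conv} is a support function for all $K$ if and only if $\eta\geq0$. Put $g=T_{n-i-1}(\mathcal A_1f)$.

Assume \eqref{eq:crit}. We have $f''\geq0$, and mixed area measures are nonnegative and annihilate linear functions. So Theorem~\ref{thm:BHO} gives
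\[
\eta(K)\geq\int_{\S^{n-1}}\bigl(g(v_n)-cv_n\bigr)\,dS_i(K,\DD,v)\geq0.
\]

Conversely, assume $\eta\geq0$, and let $L\in\K(e_1^\perp)$. As $\lambda\to\infty$, the measures $\lambda^{-1}S_i(L+\lambda[o,e_1],\cdot)$ converge to a positive multiple of $S_{i-1}^{e_1^\perp}(L,\cdot)$. Since $v_1=0$ on the support of this measure,
\[
\psi(L):=\int_{\S^{n-1}\cap e_1^\perp}\mathcal A_1f(v_n)\,dS_{i-1}^{e_1^\perp}(L,v)\geq0.
\]
Now apply Theorem~\ref{thm:BHO} in $e_1^\perp$. The dimension and the degree have both dropped by one, so the transformed kernel is again $g$. For $-1\leq t<0<r\leq1$, the union of the cones $C_r$ and $C_t$ in $e_1^\perp$ is convex, and their intersection is the disk $C_1$. The valuation property yields
\[
0\leq\psi(C_r\cup C_t)=\kappa_{n-2}\Bigl(\frac{g(r)}r-\frac{g(t)}t\Bigr).
\]
Thus there is a number $c$ with $\sup_{t<0}g(t)/t\leq c\leq\inf_{r>0}g(r)/r$. It satisfies \eqref{eq:crit} away from zero, and at zero by continuity.
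\end{proof}

The second half of the proof did not use the convexity of $f$. So \eqref{eq:crit} is necessary for every $C^2$ profile.

\begin{cor}
Let $2\leq i\leq n-2$ and $a\geq0$. The profile $1+at^2$ generates an element of $\MVal_i(\R^n)$ if and only if $a\leq n-i$.
\end{cor}

\begin{proof}
Put $\alpha=n-i-1$. The derivative of $t(1-t^2)^{\alpha/2}$ is $(1-(\alpha+1)t^2)(1-t^2)^{\alpha/2-1}$. Hence $T_\alpha$ maps $1-(\alpha+1)t^2$ to $(1-r^2)^{\alpha/2+1}$. For $f(t)=1+at^2$ we have $\mathcal A_1f(t)=1-at^2$, and so
\[
T_\alpha(\mathcal A_1f)(r)=\frac a{n-i}(1-r^2)^{\alpha/2+1}+\Bigl(1-\frac a{n-i}\Bigr)T_\alpha1(r).
\]
This function is even, so \eqref{eq:crit} holds if and only if it is nonnegative. Since $T_\alpha1>0$ on $[-1,1]$, this is the case exactly when $a\leq n-i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} S.~Alesker, \emph{On P.~McMullen's conjecture on translation invariant valuations}, Adv. Math. \textbf{155} (2000), 239--263.

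\bibitem{BHO} L.~Brauner, G.~C.~Hofst\"atter, and O.~Ortega-Moreno, \emph{The Klain approach to zonal valuations}, arXiv:2410.18651.

\bibitem{BO} L.~Brauner and O.~Ortega-Moreno, \emph{Convexity and area measures}, arXiv:2612.48972.

\bibitem{BOS} L.~Brauner, O.~Ortega-Moreno, and F.~E.~Schuster, \emph{Radon transforms of projection functions and Aleksandrov--Fenchel inequalities}, arXiv:2610.18268.

\bibitem{Dor} F.~Dorrek, \emph{Minkowski endomorphisms}, Geom. Funct. Anal. \textbf{27} (2017), 466--488.

\bibitem{GW84} P.~Goodey and W.~Weil, \emph{Distributions and valuations}, Proc. London Math. Soc. \textbf{49} (1984), 504--516.

\bibitem{GW92} P.~Goodey and W.~Weil, \emph{The determination of convex bodies from the mean of random sections}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 419--430.

\bibitem{GW14} P.~Goodey and W.~Weil, \emph{Sums of sections, surface area measures, and the general Minkowski problem}, J. Differential Geom. \textbf{97} (2014), 477--514.

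\bibitem{Had} H.~Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{HK} G.~C.~Hofst\"atter and J.~Knoerr, \emph{Equivariant valuations on convex functions}, arXiv:2407.08304.

\bibitem{Kid} M.~Kiderlen, \emph{Blaschke- and Minkowski-endomorphisms of convex bodies}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5539--5564.

\bibitem{Kla} D.~A.~Klain, \emph{A short proof of Hadwiger's characterization theorem}, Mathematika \textbf{42} (1995), 329--339.

\bibitem{Kno} J.~Knoerr, \emph{Unitarily invariant valuations on convex functions}, arXiv:2112.14658.

\bibitem{Lud} M.~Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4191--4213.

\bibitem{McM77} P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. \textbf{35} (1977), 113--135.

\bibitem{McM80} P.~McMullen, \emph{Continuous translation-invariant valuations on the space of compact convex sets}, Arch. Math. \textbf{34} (1980), 377--384.

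\bibitem{Sch74} R.~Schneider, \emph{Equivariant endomorphisms of the space of convex bodies}, Trans. Amer. Math. Soc. \textbf{194} (1974), 53--78.

\bibitem{Sch74b} R.~Schneider, \emph{Bewegungs\"aquivariante, additive und stetige Transformationen konvexer Bereiche}, Arch. Math. \textbf{25} (1974), 303--312.

\bibitem{Sch96} R.~Schneider, \emph{Simple valuations on convex bodies}, Mathematika \textbf{43} (1996), 32--39.

\bibitem{Sch14} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SS} R.~Schneider and F.~E.~Schuster, \emph{Rotation equivariant Minkowski valuations}, Int. Math. Res. Not. (2006), Art. ID 72894.

\bibitem{SW} F.~E.~Schuster and T.~Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

\end{thebibliography}

\end{document}
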